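\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\title[Uniform Power Savings and Lower Order Terms]{Uniform Power Savings and Lower Order Terms for Counting (Twisted) Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count (twisted) abelian extensions of any number field with an error of at most the $7/8+\epsilon$ power of the main term. For cyclic extensions of $\Q$ of every degree, we obtain an error below all the predicted lower order terms. In every even degree, and in degree three, it is smaller by a power than the square root of the main term. These bounds use the recently proved zero-free halfplane for Hecke $L$-functions. Without using that halfplane, we prove Alberts' conjecture on the orders of the poles of the generating series for all abelian $p$-groups, and for every abelian group outside a set of poles whose size is bounded in terms of the rank.
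\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $K$ with absolute Galois group $G_K$, and a finite abelian group $G\neq 1$ in its regular representation. An element of order $|g|$ has index $\ind(g)=|G|(1-1/|g|)$. Let $a(G)$ be the least index of a nontrivial element, and let $b_d(K,G)$ be the number of orbits of the cyclotomic action on the elements of index $d$. Wright \cite{Wri} showed that
\[
\#\Surj(G_K,G;X)=\#\{\pi\in\Surj(G_K,G):|\disc(\pi)|\le X\}
\]
is asymptotic to $cX^{1/a(G)}(\log X)^{b_{a(G)}(K,G)-1}$, as in Malle's conjecture. This paper concerns what comes after the main term.

Let $D_{K,G}(s)$ be the generating Dirichlet series. Alberts \cite{Alb24} proved that its poles with $\re(s)>\frac1{2a(G)}$ are among the points $1/d$ with $d\in\ind(G-\{1\})$, and have order at most $b_d(K,G)$. We write $X^{1/d}P_d(\log X)$ for the residue of $D_{K,G}(s)X^s/s$ at $1/d$. Following Alberts, let $\theta(K,G)$ be the infimum of those $\theta$ such that $D_{K,G}$ is meromorphic with finitely many poles in $\re(s)>\theta$, and $\#\Surj(G_K,G;X)$ equals the sum of the corresponding residues up to $O(X^\theta)$. His unconditional bound is
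\begin{equation}\label{eq:old}
\theta(K,G)\le\frac1{a(G)}-\frac{\frac1{a(G)}-\frac1D}{1+\frac{[K:\Q]}{3}\sum_{g\ne1}\left(1-\frac{\ind(g)}D\right)_+}\qquad(a(G)\le D\le 2a(G)),
\end{equation}
where $x_+=\max\{x,0\}$. Under the generalized Lindel\"of hypothesis he obtained $\theta(K,G)\le\frac1{2a(G)}$.

Our first aim is to improve \eqref{eq:old} and, for many groups, the conditional bound as well. Our second aim is to prove that the lower order terms uncovered in this way are nonzero.

\subsection{Power Saving Bounds for Abelian Extensions}

The relative saving in \eqref{eq:old} tends to zero as $[K:\Q]$ or the number of elements of minimal index grows. The zero-free halfplane $\re(s)>7/8$, proved in the recent preprints \cite{Ope,Liu} and recalled in Theorem \ref{thm:zerofree}, gives a uniform saving.

\begin{theorem}\label{thm:uniform}
For every number field $K$ and every abelian group $G$,
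\[
\theta(K,G)\le\frac{7}{8a(G)}.
\]
\end{theorem}

If $\gcd(|G|,210)=1$, this is at most $\frac{77}{80|G|}$. Every index is less than $|G|$, so for these groups the error lies below every power $X^{1/d}$, over any base field.

Theorem \ref{thm:uniform} is a short deduction. Over $\Q$ we go considerably further. Define
\[
\kappa(x)=\max\left\{\frac34-x,\ \frac7{16}-\frac x2,\ 0\right\}\quad(x\ge\tfrac12),\qquad\kappa(x)=\kappa(1-x)\quad(x<\tfrac12),
\]
and put $\Sigma_G(\sigma)=\sum_{g\ne1}\kappa(\ind(g)\sigma)$.

\begin{theorem}\label{thm:Q}
Let $G$ be an abelian group.
\begin{enumerate}[(i)]
\item If $\sigma\ge\frac1{2a(G)}$ and $\Sigma_G(\sigma)\le1$, then $\theta(\Q,G)\le\sigma$.
\item If $\Sigma_G\big(\frac1{2a(G)}\big)<1$, then $\theta(\Q,G)<\frac1{2a(G)}$.
\item If $G$ has exactly one element of order $2$, $\frac78<\beta\le1$, and $\Sigma_G(\beta/|G|)\le1$, then $\theta(\Q,G)\le\frac{2}{(3-\beta)|G|}$.
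\end{enumerate}
\end{theorem}

For example, (i) gives $a(G)\theta(\Q,G)\le\frac78-\frac2{|G|-1}$ whenever $|G|\ge9$. For $G=C_p$ the corresponding value in \eqref{eq:old} is $1-\frac3{p+5}$. The principal consequence covers all cyclic groups.

\begin{corollary}\label{cor:cyclic}
Suppose that the Sylow subgroups of $G$ at $2,3,5,7$ are cyclic (possibly trivial). Then
\[
\#\Surj(G_\Q,G;X)=\sum_{d\in\ind(G-\{1\})}X^{1/d}P_d(\log X)+O\left(X^{\frac{100}{101|G|}+\epsilon}\right).
\]
Moreover $\theta(\Q,C_3)<\frac14$, and $\theta(\Q,C_n)\le\frac{16}{17n}$ for $n=4,6,8,16$.
\end{corollary}

When $|G|$ is even we have $2a(G)=|G|$. In that case, and for $C_3$, the corollary is stronger than the bound obtained in \cite{Alb24} from the generalized Lindel\"of hypothesis.

\subsection{Lower Order Terms}

Alberts conjectured a formula for the exact order of each pole of $D_{\Q,G}$ \cite[Conjecture 1.8]{Alb24}. It consists of $b_d(\Q,G)$ with a correction for possible real zeros of cyclotomic zeta functions. By Lemma \ref{lem:realzeros} the correction is always zero. The conjecture therefore says that the order at $1/d$ is exactly $b_d(\Q,G)$. The difficulty is that the sieve to surjections expresses the leading coefficient as an alternating sum of products of zeta values in the critical strip.

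\begin{theorem}\label{thm:poles}
For each $r\ge1$ there is a constant $C(r)\ge3$ with the following property. Let $G$ be an abelian group generated by $r$ elements, and let $m_1<m_2<\cdots$ be the orders of its nontrivial elements. Put $m=m_j$ and $d=|G|(1-1/m)$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $j\ge C(r)$;
\item $|G|$ is odd and $m\ge C(r)$;
\item the Sylow $2$-subgroup of $G$ is cyclic and $m_1,\dots,m_{j-1}$ are prime powers;
\item every element of order less than $m$ lies in the subgroup generated by $G[m]$ and the Frattini subgroup $\Phi(G)$.
\end{enumerate}
Then $D_{\Q,G}(s)$ has a pole of order exactly $b_d(\Q,G)$ at $s=1/d$. The leading coefficient of $P_d$ has sign $(-1)^e$, where $e$ is the number of nontrivial cyclic subgroups of $G$ of order less than $m$.
\end{theorem}

Thus the conjecture can fail only at the first $C(r)$ poles, however many poles there are. The proof does not use Theorem \ref{thm:zerofree}. It does use Siegel's theorem, so $C(r)$ is ineffective.

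\begin{corollary}
Alberts' conjecture holds in full for every abelian $p$-group, and for every abelian group on $r$ generators whose order has no prime factor below $C(r)$.
\end{corollary}

These are cases (iv) and (ii). Since $m_1$ and $m_2$ are always prime powers, cases (i) and (iii) combine with Corollary \ref{cor:cyclic} as follows.

\begin{corollary}\label{cor:secondary}
Let $n\ge2$, and let $m_1<\dots<m_t$ be the divisors of $n$ other than $1$. Then
\[
\#\Surj(G_\Q,C_n;X)=\sum_{j=1}^t\gamma_jX^{\frac1{n-n/m_j}}+O\left(X^{\frac{100}{101n}+\epsilon}\right),
\]
where $(-1)^{j-1}\gamma_j>0$ for $j\le3$ and for $j\ge C(1)$. In particular, there is a negative secondary term for every composite $n$.
\end{corollary}

\subsection{Power Saving Bounds for Twisted Abelian Extensions}

Now let $G\subseteq S_n$ be transitive, $T\ne1$ an abelian normal subgroup, and $\pi:G_K\to G$ a continuous homomorphism. The twisted problem of \cite{Alb21} counts the surjections $G_K\to G$ that agree with $\pi$ modulo $T$. Here $\ind(g)$ is $n$ minus the number of cycles of $g$, and $a(T)$ is its minimum on $T-\{1\}$. The series $D_{K,T(\pi)}$ and the exponent $\theta(K,T(\pi))$ are defined as above.

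\begin{theorem}\label{thm:twisted}
For every real $D$ with $a(T)\le D\le2a(T)$,
\[
\theta(K,T(\pi))\le\frac1{a(T)}-\frac{\frac1{a(T)}-\frac1D}{1+\frac{4[K:\Q]}{9}\sum_{g\in T-\{1\}}\left(\frac78-\frac{\ind(g)}D\right)_+}.
\]
In particular $\theta(K,T(\pi))\le\frac7{8a(T)}$.
\end{theorem}

We have $\frac49(\frac78-x)_+\le\frac13(1-x)_+$ for $x\ge\frac12$, strictly for $\frac12<x<1$. So the theorem sharpens \eqref{eq:old} and its twisted version term by term.

\subsection{History of Previous Results}

Frei--Loughran--Newton \cite{FLN} proved that some power saving exists for each abelian group, and \cite{Alb24} made it explicit. Alberts later used moments of $L$-functions to prove $\theta(\Q,C_n)\le\frac1{2a(C_n)}$ for $n=3,4,8,16$ and for $n=2p$ with $p$ an odd prime \cite{Alb25}. Languasco--Lunia--Moree \cite{LLM} used moments in a similar way to count ideals in abelian fields. Corollary \ref{cor:cyclic} improves each of these cases of \cite{Alb25} by a power of $X$. For $G=C_2$ the problem is that of counting squarefree integers, where the use of a zero-free halfplane to pass the square root is classical (see \cite{MV}).

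The halfplane $\re(s)>7/8$ for Dirichlet $L$-functions is due to OpenAI \cite{Ope}. Liu \cite{Liu} obtained a slightly larger halfplane over every number field, building on work of Cureton--Thorner and Xu--Sang. Our error bounds take these preprints as input, and those over $\Q$ need only \cite{Ope}.

The conjecture on poles was proved in \cite{Alb24} for $(C_{p^k})^n$ and, with $p$ odd, for $C_2\times(C_{p^k})^n$. Some individual poles of other groups were also treated there. These results gave a lower order term for about $39.4\%$ of the groups $C_n$ with $n<20{,}000$ composite. Cases (iii) and (iv) of Theorem \ref{thm:poles} extend the sign and positivity arguments of \cite[Section 10]{Alb24}. Cases (i) and (ii) need a different method, which compares the sizes of the terms in the sieve by means of a correlation inequality.

We do not obtain square root savings for all groups, nor the conjecture at every pole. We show that the former would imply the Lindel\"of hypothesis.

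\subsection{Layout of the Paper}

Section \ref{sec:prelim} describes the generating series and the analytic inputs. Section \ref{sec:taub} gives a Tauberian lemma and proves Theorems \ref{thm:uniform} and \ref{thm:twisted}. Section \ref{sec:moments} proves a moment bound, from which Section \ref{sec:Q} derives Theorem \ref{thm:Q} and Corollary \ref{cor:cyclic}. Section \ref{sec:poles} proves Theorem \ref{thm:poles}, and Section \ref{sec:obstructions} discusses what remains open. Outside Section \ref{sec:poles}, implied constants may depend on $\epsilon$ and on all fixed data.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Generating Series}

Identify $T$ with $\Hom(\widehat\Z(1),T)$ as a set, where $G_K$ acts on the target by conjugation through $\pi$. The index is constant on the resulting Galois orbits.

\begin{proposition}[\cite{AO,Alb24}]\label{prop:factor}
The series $D_{K,T(\pi)}(s)$ converges for $\re(s)>1/a(T)$. It is a finite linear combination of products
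\[
B(s)\prod_oL(\ind(o)s,\chi_o).
\]
Here $o$ runs over some of the Galois orbits in $T-\{1\}$, $\chi_o$ is a finite order Hecke character of an extension of $K$ of degree $|o|$, and $B(s)$ is a Dirichlet series converging absolutely for $\re(s)>\frac1{2a(T)}$.
\end{proposition}

\begin{proof}
Without the surjectivity condition this is \cite[Section 2 and Corollary 3.3]{Alb24}, which rests on \cite[Theorem 2.3]{AO}. We may assume that $\pi(G_K)T=G$, as otherwise the series is zero. Apply M\"obius inversion over subgroups $H\le G$. If some $\pi_H:G_K\to H$ agrees with $\pi$ modulo $T$, then $HT=G$, so $H\cap T$ is normal in $G$. The term for $H$ is then the series without the surjectivity condition for the pair $(H\cap T,\pi_H)$.
\end{proof}

\subsection{Euler Products over $\Q$}\label{subsec:Q}

When $K=\Q$ and $G$ is abelian, we write $G$ additively and use the variable $z=|G|s$. Let $\zeta_k$ be the Dedekind zeta function of the $k$th cyclotomic field. For $H\le G$, let $c_k(H)$ be the number of cyclic subgroups of order $k$. Thus $b_d(\Q,G)=c_m(G)$ for $d=|G|(1-1/m)$.

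Put $W_p(H)=\Hom(\Z_p^\times,H)$, so that $\Hom(G_\Q,H)=\bigoplus_pW_p(H)$ by class field theory. For $f\in W_p(G)$ let
\[
u_p(f)=\prod_{\chi\in\widehat G}\mathrm{cond}(\chi\circ f)^{-z/|G|}.
\]
For any function $u$ and set $A$ we write $u(A)=\sum_{f\in A}u(f)$. The conductor-discriminant formula gives
\begin{equation}\label{eq:sieve}
D_{\Q,G}(z/|G|)=\sum_{H\le G}\mu(H,G)F_H(z),\qquad F_H(z)=\prod_pu_p(W_p(H)).
\end{equation}
The M\"obius function vanishes unless $H\supseteq\Phi(G)$. In that case $G/H\cong\prod_\ell C_\ell^{i_\ell}$, with $\ell$ running over primes, and
\begin{equation}\label{eq:mobius}
\mu(H,G)=\prod_\ell(-1)^{i_\ell}\ell^{i_\ell(i_\ell-1)/2}.
\end{equation}

The tame homomorphisms form a subgroup of $W_p(H)$, which is all of $W_p(H)$ if $p\nmid|G|$. A primitive root identifies it with $H[p-1]$, and there $u_p(h)=p^{-(1-1/|h|)z}$. Comparing Euler factors gives
\begin{equation}\label{eq:FH}
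F_H(z)=B_H(z)\prod_{k>1}\zeta_k\big((1-1/k)z\big)^{c_k(H)}.
\end{equation}
The Euler product $B_H$ converges absolutely for $\re(z)>\frac{|G|}{2a(G)}$, in particular for $\re(z)>1$, and it is positive at real points of this region. The zeta factors split into Dirichlet $L$-functions, one for each nonzero $h\in H$, evaluated at $\ind(h)s$.

We need one more term of the expansion in three cases. Let $\ell$ be the least prime dividing $|G|$, and suppose that $G[\ell]$ is $C_2$, $C_2^2$ or $C_3$. Put $w=(1-1/\ell)z=a(G)s$. Then
\begin{equation}\label{eq:second}
B_H(z)=\frac{\widetilde B_H(w)}{V_H(2w)},\qquad V_H=1,\ \zeta,\ \zeta^6,\ \zeta\zeta_3\quad\text{for }H[\ell]=0,\ C_2,\ C_2^2,\ C_3\text{ respectively},
\end{equation}
where $\widetilde B_H$ converges absolutely for $\re(w)>w_0$, for some $w_0<1/2$. To see this, put $x=p^{-w}$. The elements of order $\ell$ contribute $(1+Nx)(1-x)^N=1-\binom{N+1}2x^2+O(x^3)$ to the Euler factor of $B_H$ when $p\equiv1\pmod\ell$, where $N=|H[\ell]|-1$. They contribute $1-x^2$ when $H[\ell]=C_3$ and $p\equiv2\pmod3$. The factor $V_H$ removes these $x^2$ terms, and every other nonconstant term is a power of $x$ with exponent greater than $2$. For $\ell=2$ these exponents are at least $7/3$, so we may take $w_0=3/7$.

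\subsection{Analytic Inputs}

We write $s=\sigma+it$. For an $L$-function $L$, let $\mu_L(\sigma)$ be the infimum of those $\xi\ge0$ for which $L(\sigma+it)\ll|t|^\xi$ as $|t|\to\infty$. This function is continuous and convex.

\begin{theorem}[{\cite{Ope} for Dirichlet characters; \cite[Main theorem]{Liu} in general}]\label{thm:zerofree}
The $L$-function of a finite order Hecke character of a number field has no zeros in $\re(s)>7/8$.
\end{theorem}

Littlewood's argument with the Borel--Carath\'eodory and three circles theorems \cite[Section 14.2]{Tit} now gives
\begin{equation}\label{eq:littlewood}
L(s)^{\pm1}\ll|t|^\epsilon\qquad(\sigma\ge7/8+\epsilon,\ |t|\ge1).
\end{equation}
Hence $\mu_L(7/8)=0$. Over a field of degree $n$, S\"ohne \cite{Soh} proved $\mu_L(1/2)\le n/6$. By convexity,
\begin{equation}\label{eq:mu}
\mu_L(\sigma)\le\frac{4n}9\left(\frac78-\sigma\right)_+\qquad(\sigma\ge1/2).
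\end{equation}

For a fixed Dirichlet character we use the classical fourth moment and the twelfth moment of Heath-Brown and Meurman \cite{HB78,Meu}:
\begin{equation}\label{eq:412}
\int_{-\tau}^{\tau}|L(\tfrac12+it,\chi)|^4dt\ll\tau^{1+\epsilon},\qquad\int_{-\tau}^{\tau}|L(\tfrac12+it,\chi)|^{12}dt\ll\tau^{2+\epsilon}.
\end{equation}
We also use Huxley's large values theorem (\cite{Hux}; see \cite[Chapter 9]{IK}). With $A=\sum_{n\le N}|a_n|^2$, it gives
\begin{equation}\label{eq:huxley}
\mathrm{meas}\Big\{|t|\le\tau:\Big|\sum_{n\le N}a_nn^{-it}\Big|\ge V\Big\}\ll(N\tau)^\epsilon\left(ANV^{-2}+A^3N\tau V^{-6}\right).
\end{equation}

\section{A Tauberian Lemma and the Uniform Bound}\label{sec:taub}

The following is a variant of \cite[Theorem 1.1]{Alb25}. We give a proof because we will reuse the smoothing.

\begin{lemma}\label{lem:taub}
Let $F(s)=\sum_{\lambda\ge1}a_\lambda\lambda^{-s}$ be a generalized Dirichlet series with $a_\lambda\ge0$, convergent for $\re(s)>\sigma_a$. Let $0<\sigma<\sigma_a$. Suppose that $F$ is meromorphic and of polynomial growth on $\re(s)\ge\sigma$, with finitely many poles and none on the boundary. Let $N(x)=\sum_{\lambda\le x}a_\lambda$, and let $M(x)$ be the sum of the residues of $F(s)x^s/s$ in this region. If $\eta\ge1$ and $\int_{-\tau}^\tau|F(\sigma+it)|dt\ll\tau^{\eta+\epsilon}$ for $\tau\ge1$, then
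\[
N(x)=M(x)+O\left(x^{\sigma_a-(\sigma_a-\sigma)/\eta+\epsilon}\right).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\omega\ge0$ supported on $[-1,1]$ with integral $1$. The function $\Omega(s)=\int\omega(v)e^{vs}dv$ decays rapidly in vertical strips. For $U\ge1$, Mellin inversion and a contour shift give
\begin{equation}\label{eq:I}
I_F(x):=\frac1{2\pi i}\int_{(\sigma)}F(s)x^s\,\Omega(s/U)\frac{ds}s=\int\omega(v)\,(N-M)(xe^{v/U})\,dv.
\end{equation}
Since $N$ is nondecreasing, $N(x)$ lies between the corresponding averages of $N$ centered at $xe^{-1/U}$ and at $xe^{1/U}$. Also $xM'(x)\ll x^{\sigma_a+\epsilon}$. Therefore
\begin{equation}\label{eq:unsmooth}
N(x)-M(x)\ll x^{\sigma_a+\epsilon}U^{-1}+\max_\pm|I_F(xe^{\pm1/U})|.
\end{equation}
A dyadic decomposition gives $I_F(x)\ll x^\sigma U^{\eta-1+\epsilon}$. Take $U=x^{(\sigma_a-\sigma)/\eta}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:twisted} and \ref{thm:uniform}]
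By continuity we may assume that $a(T)<D<2a(T)$ and that $D$ is not an index. On $\re(s)=1/D$, every $L$-function in Proposition \ref{prop:factor} is evaluated to the right of $1/2$. The one attached to $o$ is defined over a field of degree $|o|[K:\Q]$. By \eqref{eq:mu}, Lemma \ref{lem:taub} applies with $\sigma_a=1/a(T)$, $\sigma=1/D$ and
\[
\eta=1+\frac{4[K:\Q]}9\sum_{g\in T-\{1\}}\left(\frac78-\frac{\ind(g)}D\right)_+.
\]
This is the stated bound. The sum vanishes for $D=8a(T)/7$. Theorem \ref{thm:uniform} is the case $T=G$.
\end{proof}

\section{Moments of Dirichlet $L$-functions}\label{sec:moments}

The next proof follows the large values method of Heath-Brown \cite{HB81} and Ivi\'c \cite[Chapter 8]{Ivi}. For $\sigma\le5/8$ it recovers their exponents. The gain for $\sigma>5/8$ comes from Theorem \ref{thm:zerofree}.

\begin{proposition}\label{prop:moment}
Let $\chi$ be a Dirichlet character and $1/2\le\sigma<7/8$. For $\tau\ge2$,
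\[
\int_{-\tau}^{\tau}|L(\sigma+it,\chi)|^{1/\kappa(\sigma)}dt\ll\tau^{1+\epsilon}.
\]
\end{proposition}

\begin{proof}
It suffices to treat $\tau\le t\le2\tau$. Truncate the Dirichlet series smoothly at length about $\tau^2$ and insert a smooth dyadic partition of unity. This gives
\[
L(\sigma+it,\chi)=\sum_{N=2^j\le\tau^2}N^{1/2-\sigma}S_N(t)+O(1),\qquad S_N(t)=\sum_n\frac{\chi(n)}{n^{1/2+it}}\,\omega_1(n/N),
\]
where $j\ge0$ and $\omega_1$ is a fixed smooth function supported on $[1/2,2]$. For $c=0$ or $c=3/8$, Mellin inversion gives
\[
S_N(t)\ll1+N^c\int_{|v|\le\tau/2}\big|L(\tfrac12+c+i(t+v),\chi)\big|\frac{dv}{1+v^2}.
\]
A possible pole contributes negligibly, because the Mellin transform of $\omega_1$ decays rapidly. Taking $c=3/8$ shows that $S_N(t)\ll N^{3/8}\tau^\epsilon$.

Let $V\ge1$, and let $R$ be the measure of the set of $t\in[\tau,2\tau]$ with $V<|S_N(t)|\le2V$. We suppress factors $\tau^\epsilon$ from now on. Taking $c=0$ and using \eqref{eq:412}, and then applying \eqref{eq:huxley} to $S_N^2$, we obtain
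\[
R\ll\tau V^{-4},\qquad R\ll\tau^2V^{-12},\qquad R\ll N^2V^{-4}+\tau N^2V^{-12}.
\]
We must show that $R\,(VN^{1/2-\sigma})^{1/\kappa}\ll\tau$, where $\kappa=\kappa(\sigma)$.

If $V\le N^{1/4}$, then $VN^{1/2-\sigma}\le V^{3-4\sigma}\le V^{4\kappa}$, and the first bound suffices.

If $V>N^{1/4}$, then $\tau N^2V^{-12}\le\tau NV^{-8}$. The geometric mean of $\tau^2V^{-12}$ and $N^2V^{-4}$ is also $\tau NV^{-8}$. The last two bounds therefore give $R\ll\tau NV^{-8}$. It remains to check that $VN^{1/2-\sigma}\ll(V^8/N)^\kappa$ for $N^{1/4}\le V\ll N^{3/8}$. Both sides are monomials in $V$, so the endpoints suffice. There the inequality reads $\frac34-\sigma\le\kappa$ and $\frac78-\sigma\le2\kappa$, and both hold by definition.
\end{proof}

\section{Power Savings over $\Q$}\label{sec:Q}

\begin{proof}[Proof of Theorem \ref{thm:Q}(i)]
By Theorem \ref{thm:uniform} we may assume $\sigma<1/a(G)$. As $\Sigma_G$ is nonincreasing for $\sigma\ge\frac1{2a(G)}$, we may increase $\sigma$ slightly so that it exceeds $\frac1{2a(G)}$ and is not the reciprocal of an index. On $\re(s)=\sigma$ the factor $B_H$ in \eqref{eq:FH} is bounded. The $L$-functions with $\ind(h)\sigma\ge7/8$ are $O((1+|t|)^\epsilon)$. To the others apply H\"older's inequality with exponents $1/\kappa(\ind(h)\sigma)$, whose reciprocals sum to at most $1$. By Proposition \ref{prop:moment} and \eqref{eq:sieve}, Lemma \ref{lem:taub} applies with $\eta=1$.
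\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}(iii)]
We work in the variable $z$. By \eqref{eq:second} and \eqref{eq:littlewood}, each $B_H$ is holomorphic and $O((1+|t|)^\epsilon)$ on $\re(z)\ge\beta$, since $\beta>7/8>6/7$. On the line $z=\beta+it$, only the factor $\zeta(z/2)$ in \eqref{eq:FH} is evaluated to the left of $1/2$. Its functional equation gives
\[
|\zeta(z/2)|\ll(1+|t|)^{(1-\beta)/2}\,|\zeta(1-\beta/2+it/2)|.
\]
H\"older's inequality, as in (i), now shows that Lemma \ref{lem:taub} applies with $x=X^{1/|G|}$, $\sigma_a=2$, $\sigma=\beta$ and $\eta=(3-\beta)/2$. The resulting exponent of $x$ is $2-\frac{2(2-\beta)}{3-\beta}=\frac2{3-\beta}$.
\end{proof}

With two or three elements of minimal index, the functional equation costs too much. We instead leave their $L$-functions on the critical line and move only the remaining factors.

\begin{proof}[Proof of Theorem \ref{thm:Q}(ii)]
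Since $\kappa(1/2)=1/4$, there are at most three elements of minimal index, so \eqref{eq:second} applies. Use the variables $w=a(G)s$ and $x=X^{1/a(G)}$, and put $\alpha_k=(1-1/k)/(1-1/\ell)$. For $k>\ell$ we have $1<\alpha_k<2$. Write $F_H=Z(w)Q(w)$, where
\[
Z(w)=\zeta_\ell(w)^{c_\ell(H)},\qquad Q(w)=\frac{\widetilde B_H(w)}{V_H(2w)}\prod_{k>\ell}\zeta_k(\alpha_kw)^{c_k(H)}=\sum_{\lambda\ge1}q_\lambda\lambda^{-w}.
\]
The last series converges absolutely at $w=1$. For small $\delta>0$, Theorem \ref{thm:zerofree} shows that the only poles of $Q$ in $\re(w)\ge\frac12-\delta$ are at the points $1/\alpha_k\in(\frac12,1)$. The hypothesis is a strict inequality and $\kappa$ is continuous. So for small enough $\delta$, H\"older's inequality, Proposition \ref{prop:moment} and \eqref{eq:littlewood} give
\begin{equation}\label{eq:shifted}
\int_{-\tau}^\tau\big|Z(\tfrac12+it)\,Q(\tfrac12-\delta+it+iv)\big|\,dt\ll(\tau+|v|)^{1+\epsilon}\qquad(\tau\ge1,\ v\in\mathbb R).
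\end{equation}

Take $U=x$ and the line $\re(w)=1/2$ in \eqref{eq:I}. By \eqref{eq:sieve} and \eqref{eq:unsmooth}, it suffices to show that $I_{ZQ}(y)\ll x^{1/2-\delta'}$ for $y\asymp x$ and some $\delta'>0$. Let $Y=x^{1/40}$. Shifting the contour in the Mellin integral for $e^{-\lambda/Y}$ gives, for $\re(w)=1/2$,
\[
Q(w)=\sum_\lambda\frac{q_\lambda e^{-\lambda/Y}}{\lambda^w}-\sum_k\Res_{\xi=1/\alpha_k}Q(\xi)\Gamma(\xi-w)Y^{\xi-w}-\frac1{2\pi i}\int_{(-\delta)}Q(w+\xi)\Gamma(\xi)Y^\xi d\xi.
\]
We bound the contributions of these three terms to $I_{ZQ}(y)$.

The series $Z$ is one of $1,\zeta,\zeta_3,\zeta^3$. The error term for its summatory function is $O(y^{9/20})$ for all $y>0$. This follows from the classical exponent $1/3$ for quadratic fields and from Kolesnik's exponent $43/96+\epsilon$ for $\zeta^3$ \cite{Kol}. Hence $I_Z(y)\ll y^{9/20}$ by \eqref{eq:I}, and the first term contributes
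\[
\sum_\lambda q_\lambda e^{-\lambda/Y}I_Z(y/\lambda)\ll x^{9/20}Y\sum_\lambda|q_\lambda|\lambda^{-1}\ll x^{19/40}.
\]
The second term is holomorphic and $O(Ye^{-|t|})$ for $\frac14\le\re(w)\le\frac12$. Moving its integral to $\re(w)=\frac14$ gives $O(x^{1/4}Y)$. By \eqref{eq:shifted} and the decay of $\Gamma$, the third term contributes $O(x^{1/2+\epsilon}Y^{-\delta})$. All three save a power of $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
Take $\beta=49/50$. Elements of order $k\ge10$ do not contribute to $\Sigma_G(\beta/|G|)$, because $\beta(1-1/k)>7/8$. For $k\le9$ there are at most $\phi(k)$ elements of order $k$. Their contributions $\phi(k)\kappa(\beta(1-1/k))$ are bounded as follows:
\[
\begin{array}{c|cccccccc}
k&2&3&4&5&6&7&8&9\\\hline
\text{bound}&0.240&0.222&0.140&0.182&0.059&0.105&0.035&0.012
\end{array}
\]
The sum is $0.995$. Theorem \ref{thm:Q}(iii) gives the exponent $\frac{100}{101|G|}$ when $|G|$ is even. When $|G|$ is odd we have $\frac1{2a(G)}\le\frac3{4|G|}$, and part (i) gives the smaller exponent $\frac{49}{50|G|}$.

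For $C_3$, use (ii) with $\Sigma_{C_3}(1/4)=1/2$. For $n=4,6,8,16$, the values of $\Sigma_{C_n}(\frac7{8n})$ are $\frac{13}{32},\frac23,\frac58,\frac{27}{32}$. We may therefore let $\beta\to7/8$ in (iii).
\end{proof}

\section{Non-vanishing of Lower Order Terms}\label{sec:poles}

We keep the notation of Subsection \ref{subsec:Q}. Implied constants in this section are absolute unless marked otherwise.

\subsection{Cyclotomic Zeta Functions near $s=1$}

\begin{lemma}\label{lem:realzeros}
If $k\ge2$ and $1-1/k\le\sigma<1$, then $\zeta_k(\sigma)<0$.
\end{lemma}

\begin{proof}
The function $\zeta_k$ is negative just to the left of its pole, and $\zeta$ has no zero in $(0,1)$. So it suffices to show that $L(\sigma,\chi)\ne0$ for primitive $\chi$ of conductor $q\ge3$ and $1-1/q\le\sigma<1$. For $q\le400{,}000$, Platt \cite{Pla} verified the Riemann hypothesis for $L(s,\chi)$ up to height $10^8/q$. For larger $q$, a real zero $\sigma\ge1-\frac1{10\log q}$ can occur only for quadratic $\chi$ \cite{McC}. It then satisfies $\sigma\le1-\frac{40}{\sqrt q\log^2q}$ \cite[Proposition 1.11]{BMOR}. Both thresholds are less than $1-1/q$.
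\end{proof}

Define
\[
R_k(s)=\log\zeta_k(s)-\phi(k)\sum_{p\equiv1\,(k)}p^{-s},\qquad f_k(s)=\log\big((s-1)\zeta_k(s)\big)-R_k(s).
\]
The series for $R_k$ converges absolutely for $\re(s)>1/2$, and $R_k(s)\ll k\log k$ for $\re(s)\ge2/3$. By Lemma \ref{lem:realzeros}, $f_k$ is real analytic at all real $\sigma>1/2$ with $\sigma\ge1-1/k$.

\begin{lemma}\label{lem:fk}
For $k\ge3$ and $1-1/k\le\sigma\le2$, we have $f_k(\sigma)\ge-\frac1{12}\log k-O(1)$. For $1/2<\sigma\le2$, we have $f_2(\sigma)=\frac12\log(2\sigma-1)+O(1)$.
\end{lemma}

\begin{proof}
The second claim holds because $R_2(\sigma)=\frac12\sum_pp^{-2\sigma}+O(1)$. For the first, compactness lets us assume that $k$ is large. Put $y=\exp(k^{1/12})$. By the Siegel--Walfisz theorem, $E(x)=\phi(k)\pi(x;k,1)-\mathrm{Li}(x)$ is $O(x/\log^3x)$ for $x\ge y$. For $1<\sigma\le2$, the usual expansion of the exponential integral $\int_y^\infty x^{-\sigma}dx/\log x$ gives
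\[
f_k(\sigma)=\phi(k)\sum_{\substack{p\le y\\p\equiv1\,(k)}}p^{-\sigma}-\gamma-\log\log y+\int_0^{(\sigma-1)\log y}\frac{1-e^{-v}}v\,dv+\int_y^\infty x^{-\sigma}dE(x).
\]
The sum and the first integral are nonnegative. The last integral and its derivative are $O(1)$. This proves the claim on $[1,2]$. It also shows that $f_k'(1)\ll(\log y)^2=k^{1/6}$.

By Siegel's theorem and the classical zero-free region, $\zeta_k$ has no zeros in $|s-1|\le2k^{-1/12}$. The partial fraction formula for $L'/L$ gives $(L'/L)(s)\ll k^{1/12}\log k$ on $|s-1|\le k^{-1/12}$, for each nontrivial Dirichlet factor $L$ of $\zeta_k$. Cauchy's estimate then yields $f_k''\ll k^{7/6}\log k$ on $[1-1/k,1]$. By Taylor's theorem, $f_k(\sigma)=f_k(1)+O(1)$ on that interval.
\end{proof}

\subsection{A Correlation Inequality for Subgroups}

The next lemma is an inequality of Griffiths type. An analog for Gaussian sums on lattices appears in \cite{RS}.

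\begin{lemma}\label{lem:corr}
Let $W$ be a finite abelian group. Let $u=\prod_{i\in I}(\alpha_i+\beta_i\mathbf 1_{A_i})$ be a finite product, with $\alpha_i>0$, $\beta_i\ge0$ and subgroups $A_i\le W$. For all subgroups $B,C\le W$ and all $g\in W$,
\[
u(g+B)\,u(C)\le u(B\cap C)\,u(g+B+C).
\]
In particular,
\begin{equation}\label{eq:corr}
\frac{u(B)}{u(W)}\le\frac{u(B\cap C)}{u(C)}.
\end{equation}
\end{lemma}

\begin{proof}
For $S\subseteq I$ put $A_S=\bigcap_{i\in S}A_i$ and $\nu(S)=\prod_{i\in S}\beta_i\prod_{i\notin S}\alpha_i$. Then $u(E)=\sum_S\nu(S)|A_S\cap E|$ for $E\subseteq W$, and $\nu(S)\nu(S')=\nu(S\cup S')\nu(S\cap S')$. Addition defines a map
\[
\big(A_S\cap(g+B)\big)\times\big(A_{S'}\cap C\big)\longrightarrow A_{S\cap S'}\cap(g+B+C)
\]
whose fibers have at most $|A_{S\cup S'}\cap B\cap C|$ elements.

The four functions theorem \cite{AD} states that nonnegative functions satisfying $f_1(S)f_2(S')\le f_3(S\cup S')f_4(S\cap S')$ for all $S,S'$ also satisfy $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Apply it to $\nu(S)|A_S\cap E|$ with $E=g+B$, $C$, $B\cap C$ and $g+B+C$. For \eqref{eq:corr}, take $g=0$ and use $u(B+C)\le u(W)$.
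\end{proof}

For real $z>0$, the lemma applies to $u_p$ on $W_p(G)$. Indeed, the conductor exponent of $\chi\circ f$ counts the groups in the list $\Z_p^\times,1+p\Z_p,1+p^2\Z_p,\dots$ on which it is nontrivial. Triviality on a given one of these groups defines a subgroup $A\le W_p(G)$. So $u_p$ is a finite product of factors $\alpha+(1-\alpha)\mathbf 1_A$ with $\alpha=p^{-z/|G|}$.

\subsection{Reorganizing the Sieve}

Fix $G$ and $m$ as in Theorem \ref{thm:poles}. The pole in question is at $z_0=m/(m-1)$, where $\zeta_k$ is evaluated at $\sigma_k=(1-1/k)z_0$. Note that
\begin{equation}\label{eq:sigmak}
1-\frac1k<\sigma_k<2,\qquad|\sigma_k-1|=\frac{|k-m|}{k(m-1)}\le\frac2{\min\{k,m\}}.
\end{equation}
For $J\le G$ put $F_J^*=\lim_{z\to z_0}(z-z_0)^{c_m(G)}F_J(z)$. The elements of order $m$ generate $G[m]$, so $F_J^*=0$ unless $J\supseteq G[m]$. If $J\supseteq G[m]$, then \eqref{eq:FH} and Lemma \ref{lem:realzeros} show that $F_J^*\ne0$ and
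\begin{equation}\label{eq:sign}
\mathrm{sign}(F_J^*)=(-1)^{\sum_{1<k<m}c_k(J)}.
\end{equation}

Let $G_0=G[\lcm(1,\dots,m)]$, which is the subgroup generated by the elements of order at most $m$. Put
\[
\cH=\{H\le G:H\supseteq G[m]+\Phi(G),\ H+G_0=G\}.
\]
We sort extensions by their $G/G_0$-subextension, in the spirit of \cite{Alb21}.

\begin{proposition}\label{prop:reorganize}
There are real numbers $\Psi_H$ with $0\le\Psi_H\le\Psi_G$ and $\Psi_G>0$ such that
\begin{equation}\label{eq:leading}
\lim_{z\to z_0}(z-z_0)^{c_m(G)}D_{\Q,G}(z/|G|)=\sum_{H\in\cH}\mu(H,G)\,F^*_{H\cap G_0}\Psi_H.
\end{equation}
\end{proposition}

\begin{proof}
Apply M\"obius inversion only to those homomorphisms $G_\Q\to G$ whose reduction $\psi$ modulo $G_0$ is surjective. For large $\re(z)$ this gives
\[
D_{\Q,G}(z/|G|)=\sum_{H+G_0=G}\mu(H,G)F_{H\cap G_0}(z)\Psi_H(z),
\]
where
\[
\Psi_H(z)=\sum_{\psi\in\Surj(G_\Q,G/G_0)}\ \prod_p\frac{u_p(\{f\in W_p(H):f\bmod G_0=\psi_p\})}{u_p(W_p(H\cap G_0))}.
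\]
The factor at $p$ is $1$ if $\psi_p=0$. Otherwise each $f$ in the numerator has an element of order greater than $m$ in its image. For large $p$ the factor is then $O_G(p^{-\re(z)m/(m+1)})$. So $\Psi_H$ converges absolutely and locally uniformly in $\re(z)>(m+1)/m$, away from the zeros of finitely many denominators. None of these zeros is real. The identity therefore continues to $z_0$, giving \eqref{eq:leading} with $\Psi_H=\Psi_H(z_0)\ge0$.

The set in each numerator is empty or a coset of $B=W_p(H\cap G_0)$. Lemma \ref{lem:corr} with $C=W_p(G_0)$ gives $u_p(f+B)/u_p(B)\le u_p(f+C)/u_p(C)$. Hence $\Psi_H\le\Psi_G$, factor by factor. Any surjection $G_\Q\to G$ supplies a positive term of $\Psi_G$.
\end{proof}

\subsection{Comparing Adjacent Terms}

A \textbf{step} from $H$ is a pair $H'<H$ in $\cH$ of prime index $\ell$. Given a step, put $J=H\cap G_0$ and $J'=H'\cap G_0$, so that $[J:J']=\ell$. Let $q$ be the least order of an element of $J-J'$, and put
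\[
\delta_k=c_k(J)-c_k(J').
\]

\begin{lemma}\label{lem:step}
For every step the following hold.
\begin{enumerate}[(a)]
\item The integer $q$ is a power of $\ell$, with $q<m$ and $q\nmid m$. If $q\nmid k$, then $\delta_k=0$.
\item We have $\delta_q=|J[q]|/q\ge|H[\ell]|/\ell$. If $k=q\ell^i$ with $i\ge1$, then $c_k(J)=\ell c_k(J')$.
\item For each $n$, at most $2\phi(n)\delta_n$ elements $h\in J$ satisfy $\lcm(|h|,q)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $J$ lies outside $J'$ exactly when its $\ell$-primary component does. Thus $q$ is a power of $\ell$ dividing the order of every element of $J-J'$. We have $q\le m$ because $J\le G_0$, and $q\nmid m$ because $G[m]\le J'$. This proves (a).

If $q\mid k$, then $J'[k]$ has index $\ell$ in $J[k]$. All elements of $J[q]-J'[q]$ have order $q$, which gives the formula for $\delta_q$. The inequality holds because $J[q]$ contains $H[\ell]$ and an element of order $q$. For $k=q\ell^i$, count the elements of order $k$ as $|J[k]|-|J[k/\ell]|$, and likewise in $J'$. This proves (b).

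In (c), the elements outside $J'$ have order $n$, and there are $\phi(n)\delta_n$ of them. Fix $h_0\in J-J'$ of order $q$. If $h\in J'$, then $h+h_0\notin J'$. Its order is therefore divisible by $q$, and so equals $\lcm(|h|,q)$. Translation by $h_0$ thus injects the elements counted in (c) that lie inside $J'$ into those that lie outside.
\end{proof}

Let $\cK$ be the set of orders $k>1$ of elements of $J$ such that the prime-to-$\ell$ part of $k$ is at most $m^2$. Every $k\in\cK$ satisfies $k\le m^3$ and $\lcm(k,q)\in\cK$. The following is the main estimate of this section.

\begin{proposition}\label{prop:ratio}
If $m$ is sufficiently large in terms of $r$, then every step satisfies
\[
\log\left|\frac{F_J^*}{F_{J'}^*}\right|\ge\frac23\sum_{k\in\cK}\delta_k\log\min\{k,m\}-O_r(1+\delta_2\log m).
\]
\end{proposition}

\begin{proof}
Fix a prime $p$ and take $z=z_0$. For $k\in\cK$ dividing $p-1$, put
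\[
x_k=\phi(k)c_k(J)p^{-\sigma_k},\qquad y_k=\phi(k)\delta_kp^{-\sigma_k},
\]
and put $x_k=y_k=0$ for all other $k$. Let $S_p=1+\sum_kx_k$ and $Y_p=\sum_ky_k$. We claim that
\begin{equation}\label{eq:regularized}
\log\left|\frac{F_J^*}{F_{J'}^*}\right|=\sum_{k\in\cK-\{m\}}\delta_k\big(f_k(\sigma_k)-\log|\sigma_k-1|\big)+\sum_p\left(\log\frac{u_p(W_p(J))}{u_p(W_p(J'))}-Y_p\right).
\end{equation}
Recall that $\delta_m=0$. For large $\re(z)$, divide $F_J/F_{J'}$ by the product over $k\in\cK$ of $(\zeta_ke^{-R_k})((1-1/k)z)^{\delta_k}$. What remains is the product over $p$ of the local ratios times $e^{-Y_p}$, with $z$ in place of $z_0$. It converges for $\re(z)>(m+1)/m$, because $\cK$ contains every order $1<k\le m$ occurring in $J$. Continuing to $z_0$ proves \eqref{eq:regularized}.

By Lemma \ref{lem:fk}, \eqref{eq:sigmak} and the inequality $k\le\min\{k,m\}^3$, the first sum in \eqref{eq:regularized} is at least
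\begin{equation}\label{eq:gain}
\sum_{k\in\cK}\delta_k\left(\tfrac34\log\min\{k,m\}-O(1)\right)-O(\delta_2\log m).
\end{equation}

For the second sum, we first prove the local inequality
\begin{equation}\label{eq:local}
\frac{u_p(W_p(J'))}{u_p(W_p(J))}\le\frac{u_p(J'[p-1])}{u_p(J[p-1])}\le\frac{S_p-Y_p}{S_p}.
\end{equation}
The left inequality is \eqref{eq:corr} with $W=W_p(J)$, $B=W_p(J')$ and $C$ the tame subgroup. For the right one, write $J[p-1]=A\oplus E$ and $J'[p-1]=A'\oplus E$, where $A$ and $A'$ are the $\ell$-parts. For $a\in A$ and $b\in E$ we have $u_p(a+b)=p^{-z_0}v_\lambda(a)$, where $\lambda=z_0(\log p)/|b|$ and
\[
v_\lambda(a)=e^{\lambda/|a|}=\prod_{\chi\in\widehat A}\exp\left(\frac\lambda{|A|}\mathbf 1_{\ker\chi}(a)\right).
\]
Applying \eqref{eq:corr} to $v_\lambda$ gives
\[
\frac d{d\lambda}\log\frac{v_\lambda(A')}{v_\lambda(A)}=\frac1{|A|}\sum_{\chi\in\widehat A}\left(\frac{v_\lambda(A'\cap\ker\chi)}{v_\lambda(A')}-\frac{v_\lambda(\ker\chi)}{v_\lambda(A)}\right)\ge0.
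\]
So $u_p(b+A')/u_p(b+A)$ is a nonincreasing function of $|b|$. The middle term of \eqref{eq:local} is a weighted average of these ratios. Discarding the $b$ with $|b|>m^2$ can only increase the average, and it leaves $(S_p-Y_p)/S_p$. This proves \eqref{eq:local}.

The logarithm in the second sum of \eqref{eq:regularized} is therefore at least $Y_p/S_p$. So the term at $p$ is at least $-Y_p(S_p-1)/S_p$, which vanishes unless $q\mid p-1$. Expand $Y_p(S_p-1)=\sum_{k,k'}y_kx_{k'}$ and group the terms by the larger of $k$ and $k'$. Since $y_k\le x_k\le k^rp^{-1/2}$, we obtain
\[
\frac{Y_p(S_p-1)}{S_p}\le y_2x_2+2\sum_{k\ge3}x_k\min\{1,k^{r+1}p^{-1/2}\}.
\]
We sum this over $p\equiv1\pmod q$. As $2\sigma_2=1+\frac1{m-1}$, the first term contributes $O_r(\delta_2\log m)$. For $k\ge3$ and $n=\lcm(k,q)$, we claim that
\[
\sum_{p\equiv1\,(n)}p^{-\sigma_k}\min\{1,k^{r+1}p^{-1/2}\}\ll_r\frac{\log\log3k}{\phi(n)}.
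\]
For $p\le k^{12(r+1)}$ we have $p^{-\sigma_k}\le p^{-1+1/k}\ll_rp^{-1}$, and the Brun--Titchmarsh inequality gives this bound. For larger $p$ the summand is at most $p^{-13/12}$, and these terms total $O(1/n)$. This proves the claim. Grouping the $k$ according to $n$ and using Lemma \ref{lem:step}(c), we find that the second sum in \eqref{eq:regularized} is at least
\[
-O_r\Big(\delta_2\log m+\sum_{n\in\cK}\delta_n\log\log3n\Big).
\]

Add this to \eqref{eq:gain}. The coefficient of $\delta_k$ is at least $\frac23\log\min\{k,m\}$ once $\min\{k,m\}$ is large in terms of $r$. The remaining $k$ are bounded in terms of $r$ and satisfy $\delta_k\le k^r$. They are absorbed by the error term.
\end{proof}

\subsection{Proving Theorem \ref{thm:poles}}

By \eqref{eq:sign}, $F^*_{G_0}$ has the sign stated in the theorem. It suffices to show that \eqref{eq:leading} is nonzero with the same sign. Note that every subgroup containing a member of $\cH$ is again in $\cH$.

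\begin{proof}[Proof of Theorem \ref{thm:poles}(iii,iv)]
In case (iv) we have $G_0\le G[m]+\Phi(G)$, so $\cH=\{G\}$ and we are done.

In case (iii), consider a step. By Lemma \ref{lem:step}(a), the only $k<m$ with $\delta_k\ne0$ have the form $q\ell^i$. If $\ell$ is odd, part (b) shows that $\delta_q$ is odd and that the other $\delta_k$ are even. If $\ell=2$, then $c_k(J)\le1$ for these $k$, so part (b) gives $\delta_q=1$ and $\delta_k=0$ otherwise. By \eqref{eq:sign}, $F_J^*$ and $F_{J'}^*$ have opposite signs. By \eqref{eq:mobius}, so do $\mu(H,G)$ and $\mu(H',G)$. Hence all nonzero terms of \eqref{eq:leading} have the sign of the term $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}(i,ii)]
In both cases $m\ge C(r)$, so Proposition \ref{prop:ratio} applies. Call a step from $H$ \textbf{admissible} if $\ell$ is odd or $[G:H]$ is a power of $2$. We claim that, for $C(r)$ large and every $H\in\cH$,
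\begin{equation}\label{eq:contract}
\sum_{\text{admissible steps from }H}|F^*_{J'}|\le\tfrac13|F^*_J|.
\end{equation}

First consider the steps with $q\ne2$, so that $\delta_2=0$. Fix $\ell$ and put $v=|H[\ell]|/\ell$. There are at most $2v$ steps of index $\ell$ from $H$. Lemma \ref{lem:step} gives $\delta_q\ge v$ and $\delta_{\lcm(m,q)}\ge1$. Keeping only these two terms in Proposition \ref{prop:ratio}, we get $|F^*_{J'}/F^*_J|\ll_r\ell^{-2v/3}m^{-2/3}$. Since $v\ell^{-2v/3}\ll\ell^{-2/3}$ for $v\ge1$, the sum of these ratios is
\[
\ll_rm^{-2/3}\sum_{\ell<m}\ell^{-2/3}\ll m^{-1/3}.
\]

Steps with $q=2$ arise only in case (i), and there are at most $2^r$ of them from $H$. If such a step is admissible, then $H\supseteq2G$, so elements of $J$ realize at least $j/2$ distinct orders $k\le m$. The pair $(\gcd(k,m),\lcm(k,m))$ determines $k$. Hence either $m$ has at least $\sqrt{j/2}$ divisors, or $\lcm(k,m)$ takes at least $\sqrt{j/2}$ values. At least half of the divisors of $m$ are $\ge\sqrt m$. In either case, then, elements of $J$ realize at least $\sqrt{j/8}$ orders in $[\sqrt m,m^2]$.

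Taking least common multiples with $2$ gives at least $\sqrt{j/32}$ values $n\in\cK$ with $n\ge\sqrt m$. Each has $\delta_n\ge1$ by Lemma \ref{lem:step}(c). Proposition \ref{prop:ratio} now gives
\[
\log|F^*_J/F^*_{J'}|\ge\left(\tfrac13\sqrt{j/32}-O_r(1)\right)\log m\ge\log m.
\]
This proves \eqref{eq:contract}.

The space $\mathbb F_\ell^i$ has at least $\ell^{i(i-1)/2}$ complete flags. By \eqref{eq:mobius}, $|\mu(H,G)|$ is therefore at most the number of chains of steps from $G$ down to $H$ in which the primes occur in nondecreasing order. All steps in such a chain are admissible. Iterating \eqref{eq:contract} gives
\[
\sum_{H\in\cH-\{G\}}|\mu(H,G)F^*_{H\cap G_0}|\le|F^*_{G_0}|\sum_{i\ge1}3^{-i}=\tfrac12|F^*_{G_0}|.
\]
Since $0\le\Psi_H\le\Psi_G$, the term $H=G$ dominates \eqref{eq:leading}.
\end{proof}

\section{Obstructions to Further Improvement}\label{sec:obstructions}

One would most like to prove $\theta(K,G)\le\frac1{2a(G)}$ for all $K$ and $G$. Already for elementary abelian $2$-groups over $\Q$, this is equivalent to the Lindel\"of hypothesis. More generally, any uniform constant in Theorem \ref{thm:uniform} forces a Lindel\"of bound in the corresponding halfplane. The argument adapts the classical one for the Piltz divisor problem \cite[Chapter XIII]{Tit}.

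\begin{proposition}
Let $1/2\le\beta<1$. Then $\theta(\Q,C_2^r)\le\beta/a(C_2^r)$ for all $r\ge1$ if and only if $\mu_\zeta(\beta)=0$.
\end{proposition}

\begin{proof}
If $\mu_\zeta(\beta)=0$, apply \eqref{eq:FH} and Lemma \ref{lem:taub} with $\eta=1$.

Conversely, let $G=C_2^r$ and $N=2^r-1$. We have $F_G(2w)=1+\sum_{0\ne H\le G}D_{\Q,H}(w/a(H))$. By partial summation, the hypothesis gives $F_G(2w)\ll|t|$ for $\re(w)\ge\beta+\epsilon$ and large $t=\mathrm{Im}(w)$. In this region $F_G(2w)=\zeta(w)^NB_1(w)B_2(w)$, where $B_1$ consists of the Euler factors of $B_G(2w)$ at small primes and $|B_2|\asymp1$. The function $B_1$ is a Dirichlet polynomial with constant term $1$.

Fix $\sigma>\beta+\epsilon$ and any sequence $t_i\to\infty$. Along a subsequence, $B_1(w+it_i)$ converges locally uniformly to a nonzero Dirichlet polynomial. Choose a small circle about $\sigma$ that avoids its zeros. The maximum principle on the translates of this circle gives $|\zeta(\sigma+it_i)|^N\ll t_i$ along the subsequence. Hence $\mu_\zeta(\sigma)\le1/N$. Now let $r\to\infty$, and then $\sigma\to\beta$.
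\end{proof}

The remaining cases of Alberts' conjecture have $j<C(r)$. There the terms of \eqref{eq:leading} can have different signs, and Proposition \ref{prop:ratio} is too weak to single one out. For $G=C_2^2\times C_3$ and $m=3$, for example, the leading coefficient is $F_G^*-3F^*_{C_6}+2F^*_{C_3}$, with one negative and two positive terms. A given group can be examined numerically, but we have no argument that excludes exact cancellation in all such cases.

\end{document}
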